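\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{rem1}{Remark}[section]
\newtheorem{lem1}{Lemma}[section]
\newtheorem{cor1}{Corollary}[section]
\newtheorem{prop1}{Proposition}[section]
\newtheorem{thm1}{Theorem}[section]
\newcommand{\Iso}{\operatorname{Iso}}

\begin{document}
\title{A short proof of uniform smoothing for periodic solutions of KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Kappeler, Schaad, and Topalov showed that a solution of KdV on the circle differs from the Fourier series obtained by rotating its initial coefficients with the KdV frequencies by a remainder that is one derivative smoother, uniformly in time. We give a short proof of this theorem, valid in $H^s$ for all real $s\geq 0$. It estimates the variation of a Fourier coefficient over an isospectral torus by one convolution inequality. No asymptotics of the Birkhoff map are needed, and the only spectral estimates taken as known are the classical ones for $L^2$-potentials. We also correct the formulation of the statement on the time derivative of the remainder.

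\noindent
Mathematics Subject Classification (2020): 35Q53, 35B65, 37K10, 34L40
\end{abstract}

\section{Introduction}\label{intro}

The Korteweg-de Vries equation (KdV)
\begin{equation}\label{kdv}
\partial_tu=-\partial_x^3u+6u\partial_xu,\qquad x\in\mathbb T=\mathbb R/\mathbb Z,
\end{equation}
defines a continuous global flow $S^t$ on $H^s=H^s(\mathbb T,\mathbb R)$ for every $s\geq0$ (see \cite{KT}). It is the Hamiltonian equation $\partial_tu=\partial_x\nabla\mathcal H$, where $\mathcal H(q)=\int_0^1(\frac12(\partial_xq)^2+q^3)\,dx$ and $\nabla$ is the $L^2$-gradient. For fixed mean value, $\mathcal H$ depends only on the actions $I_n$, $n\geq1$, recalled below. The KdV frequencies are $\omega_n=\partial_{I_n}\mathcal H$, and we put $\omega_{-n}=-\omega_n$, $\omega_0=0$.

Write $\hat q_n=\int_0^1q(x)e^{-2\pi inx}dx$ and $\|q\|_s^2=\sum\langle n\rangle^{2s}|\hat q_n|^2$, where $\langle n\rangle=\max(1,|n|)$. For $u(t)=S^t(q)$ and $\omega_n=\omega_n(q)$ we study the remainder
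\[
R^t(q):=S^t(q)-\sum_{n\in\mathbb Z}e^{i\omega_nt}\hat q_ne^{2\pi inx}.
\]
Removing the fast phases from its Fourier coefficients gives
\[
\widetilde R^t(q):=\sum_{n\in\mathbb Z}r_n(t)e^{2\pi inx},\qquad
r_n(t):=e^{-i\omega_nt}\widehat R^t_n(q)=e^{-i\omega_nt}\hat u_n(t)-\hat q_n .
\]
Our aim is a short proof of the following result. For integer $s$ it is the main theorem of Kappeler, Schaad, and Topalov \cite[Theorem 1.1]{KST}.

\begin{thm1}\label{main}
Let $s\geq0$ be real.
\begin{itemize}
\item[(i)] For each $t$, the map $R^t:H^s\to H^{s+1}$ is continuous.
\item[(ii)] For each $q\in H^s$, the set $\{R^t(q)\,|\,t\in\mathbb R\}$ is relatively compact in $H^{s+1}$.
\item[(iii)] For each $M>0$, the set $\{R^t(q)\,|\,t\in\mathbb R,\ \|q-\hat q_0\|_s\leq M\}$ is bounded in $H^{s+1}$.
\item[(iv)] If $s\geq1$, then (i)--(iii) hold for $\partial_t\widetilde R^t$ with $H^{s-1}$ in place of $H^{s+1}$. They hold for $\partial_tR^t$ with $H^{s-2}$ in place of $H^{s+1}$, provided that in (iii) also $|\hat q_0|\leq M$.
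\end{itemize}
\end{thm1}

\begin{rem1}\label{remiv}
In \cite{KST}, item (iv) is printed with $\partial_tR^t$ and the space $H^{s-1}$. The quantity estimated in the proof there, and used in the WKB expansion, is $\partial_tr_n$, that is, $\partial_t\widetilde R^t$. The distinction matters. We show in Appendix A that the printed statement is false, and that $s-2$ is the best exponent for $\partial_tR^t$.
\end{rem1}

Let $P_L$ be the projection onto the Fourier modes $|n|\leq L$. Theorem \ref{main} yields Corollary 1.1 and Theorem 1.2 of \cite{KST}, the latter with a rate.

\begin{cor1}\label{cor}
For $s\geq0$ and $M>0$ there is $C>0$ such that, whenever $\|q\|_s\leq M$, $t\in\mathbb R$, and $L\geq1$,
\[
\|S^t(q)\|_s\leq C,\qquad \big|\,\|(Id-P_L)S^t(q)\|_s-\|(Id-P_L)q\|_s\big|\leq C/L .
\]
\end{cor1}

The frequencies are defined through the Birkhoff coordinates, so we recall these next. Let $H^s_0$ be the subspace of functions in $H^s$ with mean zero, $L^2_0=H^0_0$, and $\|\cdot\|=\|\cdot\|_0$. The following is proved in \cite{KaP}; for (BC4) on $L^2_0$ see \cite{KT}.

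\begin{thm1}\label{birkhoff}
There is a real analytic diffeomorphism $\Phi:q\mapsto(z_k(q))_{k\geq1}$ from $L^2_0$ onto the Hilbert space of complex sequences with $\sum k|z_k|^2<\infty$ such that, with $I_k=|z_k|^2/2$, the following holds.
\begin{itemize}
\item[(BC1)] $\Phi$ is canonical. In particular, the time $t$ flow of the vector field $\partial_x\nabla I_k$ multiplies $z_k$ by $e^{it}$ and fixes the other coordinates.
\item[(BC2)] $\frac12\|q\|^2=\sum_{k\geq1}2\pi kI_k(q)$.
\item[(BC3)] The operators $-d_x^2+p$, with $p$ in the torus
\[
\Iso(q):=\{p\in L^2_0\,|\,I_k(p)=I_k(q)\ \forall k\geq1\},
\]
all have the same periodic spectrum on $[0,2]$.
\item[(BC4)] Each $\omega_k$ is continuous on $L^2_0$, and $z_k(S^t(q))=e^{i\omega_k(q)t}z_k(q)$.
\end{itemize}
\end{thm1}

\noindent Since the Hamiltonian $\frac12\|q\|^2$ generates the translations, (BC1) and (BC2) give
\begin{equation}\label{transl}
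z_k(q(\cdot+y))=e^{2\pi iky}z_k(q).
\end{equation}

Denote by $h^\sigma$ the space of sequences on $\mathbb Z$ with $\sum\langle n\rangle^{2\sigma}|a_n|^2<\infty$. We deduce Theorem \ref{main} from a statement about the tori $\Iso(q)$ in which time does not appear.

\begin{thm1}\label{torus}
To each $q\in L^2_0$ one can assign an even sequence $d(q)=(d_n)_{n\in\mathbb Z}$ of nonnegative numbers with the following properties.
\begin{itemize}
\item[(i)] If $p\in\Iso(q)$ and $z_n(p)=e^{i\alpha}z_n(q)$ for some $n\geq1$ and $\alpha\in\mathbb R$, then
\[
|\hat p_n-e^{i\alpha}\hat q_n|\leq4\pi d_n .
\]
\item[(ii)] For each $s\geq0$, the map $q\mapsto d(q)$ takes bounded subsets of $H^s_0$ to bounded subsets of $h^{s+1}$, and compact ones to relatively compact ones.
\end{itemize}
\end{thm1}

The idea is the following. By \eqref{transl}, a translation multiplies $z_n$ and $\hat q_n$ by the same phase. It therefore suffices to bound the change of $\hat q_n$ under the flows of the \emph{other} actions $I_k$, $k\neq n$. The gradient of $I_k$ is an integral of the diagonal Green's function over the $k$'th gap. That function solves a third order equation, whose symbol at the mode $n$ is a multiple of $n(k^2-n^2)$. Dividing by this nonzero symbol gains the derivative. In particular, $z_n$ is never compared with $\hat q_n$.

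\vspace{.4cm}

\noindent{\em Related results:}
In \cite{KST}, Theorem \ref{main} is obtained by showing that $\Phi-d_0\Phi$ is one-smoothing, a property that Kuksin and Perelman \cite{KuP} had established for a Birkhoff map near the origin. That route needs expansions of the Dirichlet eigenvalues, the gap midpoints, and the Floquet exponents to an order growing with $s$ \cite{KST1}. It also needs refined asymptotics of the actions and angles, and a priori bounds for $\Phi^{-1}$ in $H^s$. None of these is used here. In turn, we do not reprove the one-smoothing of $\Phi$, which is of independent interest, or the analyticity of $R^t$ noted in \cite[Remark 1.1]{KST}.

Erdo\u gan and Tzirakis \cite{ET} proved smoothing relative to the Airy flow by normal form methods, with bounds that grow in time; see also \cite{KMol}. Expansions of normal coordinates to all orders near finite gap tori are given in \cite{KMon}, and results like Theorem \ref{main} for the Benjamin-Ono equation in \cite{GKT}. We know of no proof of Theorem \ref{main} other than the one in \cite{KST}.

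Our tools are classical. The actions are those of Flaschka and McLaughlin \cite{FM}. Moving along $\Iso(q)$ by vector fields built from products of eigenfunctions, which obey a third order equation, goes back at least to McKean and Trubowitz \cite{MT}. The identities for the diagonal Green's function, and the use of uniform Fourier tails to obtain continuity, are prominent in the work of Killip and Vi\c san \cite{KV}. The bound on the gap lengths that we obtain along the way is well known \cite{MO,KaMi}. The deduction of item (iv) from the equation and a formula for the frequencies follows \cite{KST}.

\vspace{.2cm}

\noindent Section \ref{prereq} lists the known facts that we use. Section \ref{grad} contains the estimates of the gradients of the actions. Theorem \ref{torus} is proved in Section \ref{prooftorus}, and Theorem \ref{main} and Corollary \ref{cor} in Section \ref{proofmain}.

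\vspace{.2cm}

\noindent We close with some notation. For $q\in L^2_0$, let $\lambda_0<\lambda_1\leq\lambda_2<\lambda_3\leq\lambda_4<\dots$ be the periodic eigenvalues of $-d_x^2+q$ on $[0,2]$, and let $\Delta(\lambda)$ be the discriminant. For $k\geq1$, the gap $G_k=[\lambda_{2k-1},\lambda_{2k}]$ has length $\gamma_k$ and midpoint $\tau_k$. By (BC2) and (BC3), these quantities and the $L^2$-norm are constant on $\Iso(q)$. In Sections \ref{prereq}--\ref{prooftorus} we assume $\|q\|\leq M$. There $A\lesssim B$ means $A\leq CB$ with $C$ depending only on $M$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

\section{Prerequisites}\label{prereq}

Items (P1)--(P3) are standard facts on Hill's operator with a potential $p\in L^2_0$, $\|p\|\leq M$; see \cite[Appendix B]{KaP} and \cite[Chapters 1 and 2]{PT}.

\begin{itemize}
\item[(P1)] One has
\[
\lambda_0^2+\sum_{k\geq1}\big((\lambda_{2k-1}-k^2\pi^2)^2+(\lambda_{2k}-k^2\pi^2)^2\big)\lesssim1 .
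\]
The derivative $\partial_\lambda\Delta$ is bounded on bounded sets of pairs $(\lambda,p)$.

\item[(P2)] The $j$'th Dirichlet eigenvalue $\mu_j(x)$ of the potential $p(\cdot+x)$ on $[0,1]$ lies in $G_j$, and
\[
\nabla\Delta(\lambda)(x)=\prod_{j\geq1}\frac{\mu_j(x)-\lambda}{j^2\pi^2},\qquad
\Delta^2-4=4(\lambda_0-\lambda)\prod_{j\geq1}\frac{(\lambda_{2j}-\lambda)(\lambda_{2j-1}-\lambda)}{j^4\pi^4}.
\]

\item[(P3)] For $\lambda$ in the interior of $G_k$, the diagonal Green's function
\[
g(x)\equiv g(x,\lambda,p):=(-1)^k\frac{\nabla\Delta(\lambda)(x)}{\sqrt{\Delta^2(\lambda)-4}}
\]
is $1$-periodic. It is the product $\psi_+\psi_-$ of two real Floquet solutions of $-\psi''+p\psi=\lambda\psi$ with Wronskian $\pm1$.

\item[(P4)] The actions and their gradients are given by
\[
I_k=\frac2\pi\int_{G_k}\operatorname{arcosh}\frac{|\Delta(\lambda)|}2\,d\lambda,\qquad
\nabla I_k=\frac2\pi\int_{G_k}g(\cdot,\lambda,p)\,d\lambda ,
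\]
and both vanish if $\gamma_k=0$. These are the formulas of \cite[Section 7]{KaP}, with the contour collapsed onto $G_k$. The last integral has mean zero in $x$, because adding a constant to $p$ does not change $I_k$.
\end{itemize}

\noindent For item (iv) of Theorem \ref{main} only, we also need the following formula \cite[Appendix F, p.~229]{KaP}.
\begin{itemize}
\item[(P5)] For $p\in H^1_0$ and $n\geq1$ there are points $\sigma^n_m\in G_m$, $m\neq n$, such that
\[
\omega_n=8\pi n\Big(\tau_n+\frac{\lambda_0}2-\sum_{m\neq n}(\sigma^n_m-\tau_m)\Big).
\]
\end{itemize}

Finally, we use two elementary facts about sequences. First, convolution is a continuous bilinear map
\begin{equation}\label{product}
h^\sigma\times h^{\max(\sigma,3/4)}\to h^\sigma\qquad(\sigma\geq0).
\end{equation}
This is the usual product estimate in Sobolev spaces on $\mathbb T$. Second, a bounded subset of $h^\sigma$ is relatively compact if and only if its tails tend to zero uniformly. Hence a family of sequences is relatively compact if each member is dominated termwise by a member of a relatively compact family.

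\section{Estimates of the gradients of the actions}\label{grad}

Fix $q\in L^2_0$ with $\|q\|\leq M$. For $k\geq1$ and $n\in\mathbb Z$ define
\[
c_{k,n}:=\sup_{p\in\Iso(q)}\int_{G_k}|\hat g_n(\lambda,p)|\,d\lambda ,
\]
with $c_{k,n}=0$ if $\gamma_k=0$. By (P4),
\begin{equation}\label{gradbound}
\big|(\nabla I_k(p))^\wedge_n\big|\leq\tfrac2\pi\,c_{k,n}\qquad\forall p\in\Iso(q).
\end{equation}
For $n\neq0$ set
\[
d_n:=\sum_{k\geq1,\,k\neq|n|}(k+|n|)\,c_{k,n},\qquad
a_n:=\gamma_{|n|}+\sup_{p\in\Iso(q)}|\hat p_n|,\qquad
b_n:=d_n+\frac{a_n}{|n|},
\]
and put $d_0=0$, $a_0=b_0=1$. These three sequences are even, and $a_n\lesssim1$. The sequence $d$ is the one in Theorem \ref{torus}.

\begin{lem1}\label{green}
Let $p\in\Iso(q)$ and let $\lambda$ lie in the interior of $G_k$. Put
\[
w(\lambda):=\frac{\gamma_k}{\sqrt{(\lambda_{2k}-\lambda)(\lambda-\lambda_{2k-1})}},\qquad V:=p+k^2\pi^2-\lambda .
\]
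Then
\begin{equation}\label{size}
|g(x)|\asymp\frac{|\mu_k(x)-\lambda|}{\gamma_k}\,\frac{w}{k},\qquad \|g\|_{L^\infty}\lesssim\frac wk,\qquad\|g'\|\lesssim w,
\end{equation}
and, for every $n\in\mathbb Z$,
\begin{equation}\label{fourier}
2\pi^2n(k^2-n^2)\,\hat g_n=\sum_{m\in\mathbb Z}(n+m)\,\hat V_{n-m}\,\hat g_m .
\end{equation}
\end{lem1}

\begin{proof}
Every band $[\lambda_{2j},\lambda_{2j+1}]$ has length $\gtrsim1$. For large $j$ this follows from the eigenvalue bound in (P1). For the remaining $j$ it follows from the bound on $\partial_\lambda\Delta$, since $\Delta$ changes by $4$ across a band. Hence $\delta_j:=\operatorname{dist}(G_j,G_k)\gtrsim|j-k|$ and $\lambda-\lambda_0\asymp k^2$. By (P2),
\[
g(x)^2=\frac{(\mu_k(x)-\lambda)^2}{4(\lambda-\lambda_0)}\,\frac{w^2}{\gamma_k^2}\,
\prod_{j\neq k}\frac{(\mu_j(x)-\lambda)^2}{(\lambda_{2j}-\lambda)(\lambda_{2j-1}-\lambda)} .
\]
As $\mu_j(x)\in G_j$, the $j$'th factor lies between $(1+\gamma_j/\delta_j)^{-1}$ and $1+\gamma_j/\delta_j$. By (P1) and the Cauchy-Schwarz inequality, $\sum_{j\neq k}\gamma_j/\delta_j\lesssim1$. This proves the first estimate in \eqref{size}. The second follows because $|\mu_k(x)-\lambda|\leq\gamma_k$.

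By (P3), $g\in H^2$ and
\begin{gather*}
g''-2(p-\lambda)g=2\psi_+'\psi_-',\\
(g')^2-1=4g\,\psi_+'\psi_-',\qquad(\psi_+'\psi_-')'=(p-\lambda)g' .
\end{gather*}
The first two identities give $(g')^2-2gg''=1+4(\lambda-p)g^2$. Integrating and using $w\geq2$, we get
\[
3\|g'\|^2=1+4\int_0^1(\lambda-p)g^2\,dx\lesssim1+k^2\|g\|_{L^\infty}^2\lesssim w^2 .
\]
The first and third identities give $g'''+4k^2\pi^2g'=2(Vg)'+2Vg'$ in the sense of distributions. Taking the $n$'th Fourier coefficient yields \eqref{fourier}.
\end{proof}

We use \eqref{fourier} twice. The first use gives a rough bound.

\begin{lem1}\label{rough}
One has $c_{k,n}\lesssim\gamma_k/k$ for all $n$, and
\begin{equation}\label{offdiag}
c_{k,n}\lesssim\frac{\gamma_k}{k}\,\frac1{|n|\,\big|k-|n|\big|}\qquad\text{for }|n|\neq0,k .
\end{equation}
Moreover, $b_n\lesssim1/\langle n\rangle$.
\end{lem1}

\begin{proof}
Since $\int_{G_k}w\,d\lambda=\pi\gamma_k$, the first bound follows from \eqref{size}. By (P1), $\|V\|\lesssim1$. So the right side of \eqref{fourier} has modulus at most
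\[
\|V\|\,(|n|\|g\|+\|g'\|)\lesssim(|n|+k)\,w/k .
\]
Integrating over $G_k$ gives \eqref{offdiag}. Now let $n\geq1$. By (P1) and Cauchy-Schwarz,
\begin{equation}\label{cs}
\sum_{k\neq n}\frac{k+n}{|k-n|}\,\frac{\gamma_k}{k}\leq\sum_{k\neq n}\gamma_k\Big(\frac1k+\frac2{|k-n|}\Big)\lesssim1 .
\end{equation}
Together with \eqref{offdiag} this gives $nd_n\lesssim1$, and hence $nb_n\lesssim1$.
\end{proof}

The second use gives the inequality that gains the derivative.

\begin{prop1}\label{conv}
For all $n\in\mathbb Z$,
\begin{equation}\label{key}
\langle n\rangle\,b_n\lesssim(a*b)_n .
\end{equation}
\end{prop1}

\begin{proof}
Since $b_0=1$, we have $a_n\leq(a*b)_n$. By evenness it thus suffices to show that $nd_n\lesssim(a*b)_n$ for $n\geq1$. In \eqref{fourier} we have $|\hat V_j|\lesssim a_j$ for all $j$, including $j=0$. Take absolute values, divide by $|k-n|$, integrate over $G_k$, take the supremum over $p$, and sum over $k\neq n$. The result is
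\[
nd_n\lesssim\sum_{k\neq n}\ \sum_{m\in\mathbb Z}\frac{|n+m|}{|k-n|}\,a_{n-m}\,c_{k,m}.
\]
We split the terms into three groups.

\emph{Terms with $m=0$.} By $c_{k,0}\lesssim\gamma_k/k$ and \eqref{cs}, their sum is $\lesssim a_n$.

\emph{Terms with $|m|=k$.} Here $c_{k,m}\lesssim a_m/|m|$, and
\[
\frac{|n+m|}{|k-n|}=\frac{n+|m|}{|n-m|}\leq1+\frac{2|m|}{|n-m|}.
\]
So the term with index $m$ is $\lesssim a_{n-m}b_m+b_{n-m}a_m$, and their sum is $\lesssim(a*b)_n$.

\emph{Terms with $|m|\neq0,k$.} From $|n+m|\leq|k-n|+k+|m|$ we get
\[
\frac{|n+m|}{|k-n|}\leq2(k+|m|).
\]
Summing first over $k$ and using the definition of $d_m$, we see that their sum is at most $2(a*d)_n\leq2(a*b)_n$.
\end{proof}

\section{Proof of Theorem \ref{torus}}\label{prooftorus}

\begin{proof}[Proof of Theorem \ref{torus} (i)]
Let $q^{(0)}:=q(\cdot+\frac{\alpha}{2\pi n})$. By \eqref{transl}, $q^{(0)}\in\Iso(q)$ and $z_n(q^{(0)})=z_n(p)$. The $n$'th Fourier coefficient of $q^{(0)}$ is $e^{i\alpha}\hat q_n$.

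For $k=1,2,\dots$, obtain $q^{(k)}$ from $q^{(k-1)}$ by following the flow of $\partial_x\nabla I_k$ for a time $t_k\in[-\pi,\pi]$, chosen so that $z_k(q^{(k)})=z_k(p)$. We take $t_n=0$. By (BC1) these paths stay in $\Iso(q)$, and $\Phi(q^{(k)})\to\Phi(p)$. Hence $q^{(k)}\to p$ in $L^2$. By \eqref{gradbound}, the $n$'th Fourier coefficient moves along the $k$'th path with speed at most $4nc_{k,n}$. Therefore
\[
|\hat p_n-e^{i\alpha}\hat q_n|\leq4\pi\sum_{k\neq n}n\,c_{k,n}\leq4\pi d_n .\qedhere
\]
\end{proof}

To iterate \eqref{key} we need to bound $a$ in terms of $q$ and $d$.

\begin{lem1}\label{close}
For all $n\in\mathbb Z$,
\begin{equation}\label{abound}
a_n\lesssim|\hat q_n|+d_n+2^{-|n|}.
\end{equation}
\end{lem1}

\begin{proof}
Since $a$ is even and $a_n\lesssim1$, we may assume $n\geq n_0$, with $n_0$ depending only on $M$. By Theorem \ref{torus} (i), $|\hat p_n|\leq|\hat q_n|+4\pi d_n$ for all $p\in\Iso(q)$. It remains to bound $\gamma_n$, and we may assume $\gamma_n>0$.

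Let $Y:=\nabla I_n(q)$. The eigenfunction for $\lambda_{2n-1}$ is orthogonal on $[0,2]$ to the positive ground state, so it vanishes at some point $x$. Then $\lambda_{2n-1}$ is a Dirichlet eigenvalue of $q(\cdot+x)$, that is, $\mu_n(x)=\lambda_{2n-1}$. By \eqref{size}, $g(x,\lambda,q)$ does not change sign for $\lambda$ inside $G_n$, and
\[
|Y(x)|\gtrsim\frac1n\int_{G_n}\sqrt{\frac{\lambda-\lambda_{2n-1}}{\lambda_{2n}-\lambda}}\,d\lambda=\frac{\pi\gamma_n}{2n}.
\]
On the other hand $\hat Y_0=0$, so \eqref{gradbound} and \eqref{offdiag} give
\[
|Y(x)|\leq\sum_{m\neq0}|\hat Y_m|\lesssim|\hat Y_n|+\frac{\gamma_n}n\sum_{m\geq1,\,m\neq n}\frac1{m|n-m|}.
\]
The last sum tends to zero as $n\to\infty$. Hence $\gamma_n\lesssim n|\hat Y_n|$ if $n_0$ is large enough.

Differentiating (BC2) in the directions $\cos2\pi nx$ and $\sin2\pi nx$ gives
\[
\hat q_n=\sum_{k\geq1}2\pi k\,(\nabla I_k(q))^\wedge_n .
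\]
Isolating the term $k=n$ and using \eqref{gradbound}, we get $2\pi n|\hat Y_n|\leq|\hat q_n|+4d_n$.
\end{proof}

Since $d\leq b$, the next proposition contains Theorem \ref{torus} (ii).

\begin{prop1}\label{boot}
Let $s\geq0$. If $q$ ranges over a bounded (respectively compact) subset of $H^s_0$, then $(a,b)$ ranges over a bounded (respectively relatively compact) subset of $h^s\times h^{s+1}$.
\end{prop1}

\begin{proof}
Let $q$ range over a bounded set. By Lemma \ref{rough}, $b$ is bounded in $\ell^{4/3}$ and in $\ell^2$, and by \eqref{abound}, $a$ is bounded in $\ell^2$. Applying \eqref{key} twice, with the inequalities of H\"older and Young, we get
\begin{align*}
\|b\|_{\ell^1}&\lesssim\|a*b\|_{\ell^4}\leq\|a\|_{\ell^2}\|b\|_{\ell^{4/3}}\lesssim1,\\
\|b\|_{h^1}&\lesssim\|a*b\|_{\ell^2}\leq\|a\|_{\ell^2}\|b\|_{\ell^1}\lesssim1 .
\end{align*}
Now suppose that $b$ is bounded in $h^r$ for some $r\geq1$, and let $\sigma=\min(r,s)$. Then $a$ is bounded in $h^\sigma$ by \eqref{abound}, and so is $a*b$ by \eqref{product}. By \eqref{key}, $b$ is bounded in $h^{\sigma+1}$. Starting from $r=1$, finitely many such steps show that $b$ is bounded in $h^{s+1}$ and $a$ in $h^s$.

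Let $q$ range over a compact set. Being bounded in $h^{s+1}$, the family of sequences $b$ is relatively compact in $h^{s+3/4}$. By \eqref{abound}, the sequences $a$ then form a relatively compact family in $h^s$. By \eqref{product}, so do the sequences $a*b$. By \eqref{key}, the sequences $b$ form a relatively compact family in $h^{s+1}$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q\in H^s$ and $c=\hat q_0$. By Galilean invariance,
\[
S^t(q)(x)=c+S^t(q-c)(x+6ct),\qquad\omega_n(q)=\omega_n(q-c)+12\pi nc .
\]
Hence $r_n(t)$ is the same for $q$ and for $q-c$. By (BC4), Theorem \ref{torus} (i) applies to $q-c$ with $p=S^t(q-c)$ and $\alpha=\omega_n(q-c)t$. Since $r_{-n}=\overline{r_n}$ and $r_0=0$, we obtain
\begin{equation}\label{dom}
|\widehat R^t_n(q)|=|r_n(t)|\leq4\pi\,d_n(q-c)\qquad\forall n\in\mathbb Z,\ t\in\mathbb R .
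\end{equation}
The right side does not depend on $t$. By Theorem \ref{torus} (ii), the set $\{R^t(q)\,|\,t\in\mathbb R,\ q\in K\}$ is therefore bounded in $H^{s+1}$ if $\|q-\hat q_0\|_s$ is bounded on $K$. It is relatively compact if $K$ is compact in $H^s$. This proves (ii) and (iii).

If $q_j\to q$ in $H^s$, it follows that the sequence $R^t(q_j)$ is relatively compact in $H^{s+1}$. Each of its Fourier coefficients converges to that of $R^t(q)$, because $S^t$ and $\omega_n$ are continuous on $L^2$. So $R^t(q_j)\to R^t(q)$ in $H^{s+1}$, which proves (i).

Now let $s\geq1$. In estimating $\partial_tr_n$ we may assume $c=0$. The constants $C$ below depend only on a bound for $\|q\|_1$. By Proposition \ref{boot}, $\sum_m\gamma_m\leq\|a\|_{\ell^1}\leq C$. Thus (P5) and (P1) give
\begin{equation}\label{freq}
|\omega_n-(2\pi n)^3|\leq C|n| .
\end{equation}
In terms of Fourier coefficients, \eqref{kdv} reads
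\begin{equation}\label{kdvn}
\partial_t\hat u_n=i(2\pi n)^3\hat u_n+6\pi in\,(u^2)^\wedge_n ,
\end{equation}
so that
\[
e^{i\omega_nt}\partial_tr_n=i\big((2\pi n)^3-\omega_n\big)\hat u_n+6\pi in\,(u^2)^\wedge_n .
\]
For fixed $n$ and $t$, this expression is continuous in $q$. Since $u(t)\in\Iso(q)$, we have $|\hat u_n|\leq a_n\leq(a*a)_n$ and $|(u^2)^\wedge_n|\leq(a*a)_n$. Hence
\begin{equation}\label{dom2}
|\partial_tr_n(t)|\leq C|n|\,(a*a)_n\qquad\forall n\in\mathbb Z,\ t\in\mathbb R .
\end{equation}
By Proposition \ref{boot} and \eqref{product}, the right side ranges over a bounded (respectively relatively compact) subset of $h^{s-1}$ when $q$ ranges over a bounded (respectively compact) subset of $H^s_0$. The argument that followed \eqref{dom} now proves the claims for $\partial_t\widetilde R^t$.

Finally, for arbitrary $c$,
\[
\partial_t\widehat R^t_n=e^{i\omega_nt}(i\omega_nr_n+\partial_tr_n),\qquad|\omega_n|\leq C(1+|c|)|n|^3 .
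\]
By \eqref{dom} and \eqref{dom2}, the same argument proves the claims for $\partial_tR^t$ in $H^{s-2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The Fourier coefficients of $S^t(q)-R^t(q)$ have the same moduli as those of $q$. Moreover, $\|(Id-P_L)R^t(q)\|_s\leq L^{-1}\|R^t(q)\|_{s+1}$. Both claims follow from Theorem \ref{main} (iii).
\end{proof}

\section{Appendix A}

Here we justify Remark \ref{remiv}. This appendix is not used in the proof of Theorem \ref{main}.

\begin{prop1}
Let $s\geq1$ and $\sigma>s-2$. Then $\{\partial_tR^t(q)\,|\,t\in\mathbb R,\ q\in H^s_0,\ \|q\|_s\leq2\}$ is not a bounded subset of $H^\sigma$.
\end{prop1}

\begin{proof}
For a large integer $k$, let $q=2\cos2\pi x+2k^{-s}\cos2\pi kx$ and $n=k+1$. Then $\|q\|_s=2$ and $\hat q_n=0$. All constants below are independent of $k$. Write $u=v+R$, where $R=R^t(q)$ and
\[
v=2\cos(2\pi x+\omega_1t)+2k^{-s}\cos(2\pi kx+\omega_kt).
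\]
By Theorem \ref{main}, $\|R\|_{s+1}=O(1)$ and $|\widehat R_1|=O(|t|)$. Since $H^{s+1}$ is an algebra, $(R^2)^\wedge_n=O(k^{-s-1})$. For $0\leq t\leq1/k$ we also have
\[
(vR)^\wedge_n=\hat v_1\widehat R_k+\hat v_{-1}\widehat R_{k+2}+\hat v_k\widehat R_1+\hat v_{-k}\widehat R_{2k+1}=O(k^{-s-1}).
\]
Therefore, for such $t$,
\begin{equation}\label{square}
(u^2)^\wedge_n=2k^{-s}\big(e^{i(\omega_1+\omega_k)t}+O(1/k)\big).
\end{equation}
By \eqref{freq}, $\phi:=\omega_1+\omega_k-(2\pi n)^3=-24\pi^3k^2+O(k)$. Integrating \eqref{kdvn} up to the time $t=\pi/|\phi|$ gives
\[
|\hat u_n(t)|=12\pi nk^{-s}\Big|\int_0^t\big(e^{i\phi\tau}+O(1/k)\big)d\tau\Big|\asymp k^{-s-1}.
\]
Since $\hat q_n=0$, we have $\partial_t\widehat R_n=\partial_t\hat u_n$. At this time $t$, the first term on the right side of \eqref{kdvn} has modulus $\asymp k^{2-s}$, while the second is $O(k^{1-s})$ by \eqref{square}. Hence $\|\partial_tR^t(q)\|_\sigma\gtrsim k^{\sigma+2-s}$, which tends to infinity with $k$.
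\end{proof}

\end{document}
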